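# A short proof of Manion's open–closed gluing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manion assigns to an open–closed cobordism $\Sigma$ a graded bimodule $\Lambda H_1(\Sigma,P)$, with actions of both odd generators of $\mathfrak{psl}(1|1)$, and proves that gluing cobordisms corresponds to tensoring bimodules. We prove this theorem, with all gradings and signs, without case analysis. All intervals and circles are glued at once, and the isomorphism is multiplication by a single wedge of paths. The proof works over any commutative ring. It also yields a parity shift for which the integral theory is defined on all open–closed cobordisms.

## 1. Introduction

**Previous results.** The gluing theorem is due to Manion: see [M3, Theorem 1.5] over $\mathbb F_2$ and [M3, Theorem 3.3] over $\mathbb Z$. To my knowledge, his is the only proof in the literature. It glues one boundary component at a time, using bases adapted to standard models of the surfaces, and has three parts:

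- an interval-gluing lemma, which adapts the case analysis of [M1, M2];
- a circle-gluing lemma with nine cases, in each of which the quotient, the degree shift and the remaining actions are checked;
- a reduction to these lemmas, which converts right actions to left actions and back.

Later work treats related but different statements. Shende and Zhou [SZ] prove gluing along intervals, but not circles, for Fukaya categories and homology of symmetric powers. Manion and Rutter [MR] treat three-dimensional sutured cobordisms.

**What is new.** Section 3 replaces all three parts by one argument. Mayer–Vietoris identifies the tensor product with an exterior algebra modulo the images of some contractions. That quotient is the exterior algebra of the common kernel of the contractions, shifted by an explicit integer $r$. An Euler characteristic identity shows that Manion's degree shift absorbs exactly $r$.

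There is no induction on gluings, no classification of surfaces and no choice of basis for their homology. No result of [M1, M2, M3] is used. The inputs are elementary homology theory [H, Chapter 2] and the identities $\Lambda(U\oplus V)=\Lambda U\otimes\Lambda V$ and $\Lambda(V/L)=\Lambda V/(L)$.

Over $\mathbb Z$, Manion obtains TQFTs on two proper subcategories of the cobordism category. He notes that he knows no additive parity shift compatible with both kinds of gluing on all cobordisms [M3, §1]. Section 4, which is not needed for the main proof, gives an additive parity shift compatible with every composition. It also shows that such a shift must distinguish incoming from outgoing boundary.

**Related ideas.** Several of Manion's cases already use multiplication by one arc, and our map is a uniform version of these. A top exterior power also appears in the gluing of Clifford modules in Ludewig–Roos [LR, Theorem 2.15], which extends a lemma of Stolz and Teichner. Exterior algebras and contractions are used for sutured TQFT by Fink [F]. We do not rely on these results.

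## 2. Definitions and statement

Fix a commutative ring $R$; Manion takes $R=\mathbb F_2$ or $\mathbb Z$. Homology, exterior algebras and unmarked tensor products are over $R$, except that ranks refer to integral homology. We write $|x|$ for the exterior degree of a homogeneous element, before any shift.

### Cobordisms

An object $M$ of the open–closed cobordism category is an ordered finite union of oriented circles and closed intervals. A morphism $\Sigma:M_{\rm in}\to M_{\rm out}$ is a compact oriented surface with
$$S_+=M_{\rm out}\sqcup(-M_{\rm in})\subset\partial\Sigma .$$
The closure of the rest of the boundary is $S_-$. The surface may be disconnected and may have closed components.

Let $P$ consist of one marked point in each component of $S_+$. Put
$$b(\Sigma)=\#\{\text{components of }\Sigma\text{ containing no marked point}\}.$$

### Algebras and bimodules

Let $\mathcal A(M)$ be the exterior algebra on the following odd generators:

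- $E_p$, of degree $-1$, for each marked point $p\in M$;
- $F_C$, of degree $1$, for each circle $C\subset M$.

This is the algebra $A_{EF}(M)$ of [M3]. Set
$$B(\Sigma)=\Lambda H_1(\Sigma,P),$$
with degree and parity given by exterior degree.

For $p\in P$ and $v\in H_1(\Sigma,P)$, let $\phi_p(v)$ be the coefficient of $p$ in $\partial v\in H_0(P)$. Let $\iota_p$ be contraction with $\phi_p$. Thus $\iota_pv=\phi_p(v)$ and
$$\iota_p(x\wedge y)=\iota_px\wedge y+(-1)^{|x|}x\wedge\iota_py. \tag{1}$$
The actions of [M3, Definitions 2.2 and 2.4] are
$$
\begin{aligned}
E_p\,x&=\iota_px, & F_C\,x&=[C]\wedge x &&\text{(outgoing)},\\
x\,E_p&=(-1)^{|x|-1}\iota_px,\qquad & x\,F_C&=x\wedge[C] &&\text{(incoming)}.
\end{aligned} \tag{2}
$$
Here $C$ is oriented as a component of $M_{\rm out}$ or $M_{\rm in}$. Since $\phi_p([C])=0$, the operators $\iota_p$ and $[C]\wedge-$ all anticommute and square to zero. Hence (2) makes $B(\Sigma)$ an $(\mathcal A(M_{\rm out}),\mathcal A(M_{\rm in}))$-bimodule. Sliding the marked points along $S_+$ does not change its isomorphism class.

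### Shifts

For a bimodule $B$, a number $d\in\mathbb Q$ and a parity $e\in\mathbb Z/2$, define $B\langle d,e\rangle$ as follows. Degrees are raised by $d$ and parities by $e$. The left action of each generator is multiplied by $(-1)^e$, and the right action is unchanged. Manion's bimodules are
$$\mathbf Z_{\delta,\pi}(\Sigma)=B(\Sigma)\langle\delta(\Sigma),\pi(\Sigma)\rangle .$$

For $A\in\mathbb Q$, his degree shift is
$$\delta_A(\Sigma)=-Ah+(A-1)k_++Ak_-+(2A-1)k_0+\tfrac{A-1}{2}\,m-\tfrac12\,c. \tag{3}$$
In this formula:

- $h$ is the rank of $H_1(\Sigma,S_+)$;
- $k_0$ is the number of closed components;
- $k_\pm$ is the number of non-closed components disjoint from $S_\pm$;
- $m$ and $c$ are the numbers of intervals and circles in $S_+$.

For $j\in\{1/2,1\}$, his parity shift $\pi_j(\Sigma)$ is defined when $\delta_j(\Sigma)$ is an integer, and equals that integer modulo $2$. Over $\mathbb F_2$, parities are ignored and we write $\mathbf Z_\delta$.

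**Theorem** (Manion). *Let $\Sigma:M_1\to M_2$ and $\Sigma':M_2\to M_3$ be open–closed cobordisms, let $\overline\Sigma=\Sigma'\circ\Sigma$, and let $A\in\mathbb Q$.*

1. *Over $\mathbb F_2$ there is an isomorphism of $\mathbb Q$-graded $(\mathcal A(M_3),\mathcal A(M_1))$-bimodules*
$$\mathbf Z_{\delta_A}(\overline\Sigma)\cong\mathbf Z_{\delta_A}(\Sigma')\otimes_{\mathcal A(M_2)}\mathbf Z_{\delta_A}(\Sigma).$$
2. *If $\pi_j(\Sigma)$ and $\pi_j(\Sigma')$ are defined, then so is $\pi_j(\overline\Sigma)$. In that case, over $\mathbb Z$ there is a bimodule isomorphism preserving degree and parity,*
$$\mathbf Z_{\delta_A,\pi_j}(\overline\Sigma)\cong\mathbf Z_{\delta_A,\pi_j}(\Sigma')\otimes_{\mathcal A(M_2)}\mathbf Z_{\delta_A,\pi_j}(\Sigma).$$

## 3. The proof

Let $P_i$ be the set of marked points of $M_i$, using the same $P_2$ for both surfaces. The marked set of $\overline\Sigma$ is $\overline P=P_1\cup P_3$. Put
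$$r=|P_2|+b(\Sigma)+b(\Sigma')-b(\overline\Sigma).$$
We will prove, over any $R$, that
$$B(\Sigma')\otimes_{\mathcal A(M_2)}B(\Sigma)\cong B(\overline\Sigma)\langle r,r\rangle \tag{4}$$
and that
$$\delta_A(\overline\Sigma)=\delta_A(\Sigma')+\delta_A(\Sigma)+r. \tag{5}$$

Write
$$V'=H_1(\Sigma',P_2\cup P_3),\qquad V=H_1(\Sigma,P_1\cup P_2),$$
$$W=H_1(\overline\Sigma,\overline P\cup P_2),\qquad K=H_1(\overline\Sigma,\overline P).$$
For $p\in\overline P\cup P_2$, define $\phi_p$ on $W$ and $\iota_p$ on $\Lambda W$ as before. By naturality of $\partial$, the functional $\phi_p$ pulls back to the functional of the same name on $V'$, $V$ or $K$. It pulls back to zero when $p$ is not one of the corresponding marked points.

### Step 1. The tensor product is a quotient of $\Lambda W$

The tensor product in (4) is the quotient of $\Lambda V'\otimes\Lambda V$ by the relations $xa\otimes y-x\otimes ay$, where $a$ runs over the generators $F_C$ and $E_q$ of $\mathcal A(M_2)$.

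The relative Mayer–Vietoris sequence for $\overline\Sigma=\Sigma'\cup_{M_2}\Sigma$ reads
$$H_1(M_2,P_2)\longrightarrow V'\oplus V\longrightarrow W\longrightarrow H_0(M_2,P_2)=0 .$$
Its first term is spanned by the circles $C$ of $M_2$. So $W$ is the quotient of $V'\oplus V$ by the elements $([C],-[C])$. Consequently the map
$$\Lambda V'\otimes\Lambda V\longrightarrow\Lambda W,\qquad x\otimes y\longmapsto x\wedge y,$$
is onto, and its kernel is spanned by the elements
$$(x\wedge[C])\otimes y-x\otimes([C]\wedge y).$$
These are exactly the relations for the generators $F_C$.

By (1) and (2), the relation for $E_q$ maps to
$$(-1)^{|x|-1}\iota_qx\wedge y-x\wedge\iota_qy=(-1)^{|x|-1}\iota_q(x\wedge y).$$
Therefore
$$B(\Sigma')\otimes_{\mathcal A(M_2)}B(\Sigma)\cong\Lambda W/N,\qquad N=\sum_{q\in P_2}\iota_q(\Lambda W). \tag{6}$$
We have $\iota_py=0$ for $p\in P_3$ and $\iota_px=0$ for $p\in P_1$. So, by (1), the algebras $\mathcal A(M_3)$ and $\mathcal A(M_1)$ act on $\Lambda W/N$ by the same formulas (2).

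### Step 2. The quotient is a shifted copy of $\Lambda K$

The exact sequence of the triple $(\overline\Sigma,\overline P\cup P_2,\overline P)$ identifies $K$ with the submodule $\bigcap_{q\in P_2}\ker\phi_q$ of $W$.

Exactly $b(\overline\Sigma)$ components of $\overline\Sigma$ miss $\overline P$, and $b(\Sigma)+b(\Sigma')$ of these also miss $P_2$. In each component that misses $\overline P$ but meets $P_2$, choose one point of $P_2$ and call it a *root*. Then exactly $r$ points of $P_2$ are not roots. Call them $q_1,\dots,q_r$.

The functionals $\phi_p$ of the marked points in any one component sum to zero, since the coefficients of the boundary of a 1-chain sum to zero. The functional of a root is therefore a linear combination of the $\phi_{q_i}$. Hence
$$K=\bigcap_{i=1}^r\ker\phi_{q_i},\qquad N=\sum_{i=1}^r\iota_{q_i}(\Lambda W).$$

Let $w_i\in W$ be the class of a path to $q_i$ from a root or from a point of $\overline P$. Then $\phi_{q_i}(w_i)=1$, and $\phi_{q_i}(w_l)=0$ for $l\ne i$. It follows that $W=Rw_1\oplus\dots\oplus Rw_r\oplus K$, and so
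$$\Lambda W=\bigoplus_{I\subseteq\{1,\dots,r\}}w_I\wedge\Lambda K .$$
Here $w_I$ is the ordered wedge of the $w_i$ with $i\in I$, and each summand is a copy of $\Lambda K$.

The contraction $\iota_{q_i}$ kills the summand indexed by $I$ if $i\notin I$. Otherwise it maps that summand onto the one indexed by $I\setminus\{i\}$. Thus $N$ is the sum of the summands indexed by proper subsets. With $w=w_1\wedge\dots\wedge w_r$ (and $w=1$ if $r=0$), we obtain an $R$-linear isomorphism of degree $r$:
$$\Lambda K\longrightarrow\Lambda W/N,\qquad z\longmapsto w\wedge z. \tag{7}$$

We now compare the actions. Let $p\in\overline P$, and let $C$ be a circle of $M_1$ or $M_3$, so that $[C]\in K$. Every term of $\iota_pw\wedge z$ omits some $w_i$ and hence lies in $N$. Modulo $N$ we therefore have
$$\iota_p(w\wedge z)\equiv(-1)^r\,w\wedge\iota_pz,\qquad [C]\wedge w\wedge z=(-1)^r\,w\wedge[C]\wedge z .$$
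So (7) intertwines each left generator up to the sign $(-1)^r$, as the shift $\langle r,r\rangle$ requires. It clearly commutes with right multiplication by $[C]$. Finally,
$$(w\wedge z)E_p\equiv(-1)^{r+|z|-1}(-1)^r\,w\wedge\iota_pz=w\wedge(zE_p).$$
Together with (6), this proves (4).

### Step 3. The degree shift

The rank of $H_0(\Sigma,S_+)$ is $k_0+k_+=b(\Sigma)$. The rank of $H_2(\Sigma,S_+)$ is the number of components whose whole boundary lies in $S_+$, which is $k_0+k_-$. Since $\chi(S_+)=m$,
$$\chi(\Sigma)-m=(k_0+k_+)-h+(k_0+k_-).$$
Substituting this and $|P|=m+c$ into (3) gives
$$\delta_A(\Sigma)=A\Big(\chi(\Sigma)-\frac m2\Big)-b(\Sigma)-\frac{|P|}2. \tag{8}$$

In passing from $\Sigma'\sqcup\Sigma$ to $\overline\Sigma$, both $\chi$ and $m/2$ drop by $\chi(M_2)$, so the first term of (8) is unchanged. The quantity $|P|/2$ drops by $|P_2|$. The total change in (8) is thus $|P_2|+b(\Sigma)+b(\Sigma')-b(\overline\Sigma)=r$. This proves (5).

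### Conclusion

Shifts pass through tensor products. Writing $B'=B(\Sigma')$ and $B=B(\Sigma)$, the map $x\otimes y\mapsto(-1)^{e|x|}x\otimes y$ is an isomorphism
$$B'\langle d',e'\rangle\otimes_{\mathcal A(M_2)}B\langle d,e\rangle\cong\big(B'\otimes_{\mathcal A(M_2)}B\big)\langle d'+d,\,e'+e\rangle .$$
Indeed, applying a generator to either side of $x$ changes $(-1)^{e|x|}$ by a factor $(-1)^e$. This cancels the sign in the middle relations and supplies the extra sign in the left action.

Combining this with (4) and (5), we get
$$\mathbf Z_{\delta_A,\pi}(\Sigma')\otimes_{\mathcal A(M_2)}\mathbf Z_{\delta_A,\pi}(\Sigma)\cong\mathbf Z_{\delta_A,\pi}(\overline\Sigma)$$
over any $R$, provided that
$$\pi(\overline\Sigma)\equiv\pi(\Sigma')+\pi(\Sigma)+r\pmod 2. \tag{9}$$

Over $\mathbb F_2$ parities are ignored, so no condition is needed and part 1 follows. For part 2, apply (5) with $A=j$. If $\delta_j(\Sigma)$ and $\delta_j(\Sigma')$ are integers, then so is $\delta_j(\overline\Sigma)$, and $\pi_j$ satisfies (9). ∎

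## 4. An integral TQFT on all cobordisms

Condition (9) has a solution that is defined on every cobordism:
$$\pi_{\rm in}(\Sigma)=b(\Sigma)+\#\{\text{components of }M_{\rm in}\}\pmod 2 .$$
Indeed,
$$\pi_{\rm in}(\overline\Sigma)-\pi_{\rm in}(\Sigma')-\pi_{\rm in}(\Sigma)\equiv b(\overline\Sigma)-b(\Sigma')-b(\Sigma)-|P_2|=-r .$$

**Corollary.** *For every $A\in\mathbb Q$, the assignments $M\mapsto\mathcal A(M)$ and $\Sigma\mapsto\mathbf Z_{\delta_A,\pi_{\rm in}}(\Sigma)$ define a symmetric monoidal functor on the whole open–closed cobordism category. Its target is the category of $\mathbb Z$-graded $R$-superalgebras and isomorphism classes of $\mathbb Q$-graded super bimodules. The same holds for $\pi_j$ on the subcategory where $\pi_j$ is defined.*

The statements over $\mathbb F_2$ and for $\pi_j$ over $\mathbb Z$ recover the TQFTs of [M3].

*Proof.* Let $\pi$ be $\pi_{\rm in}$ or $\pi_j$. Composition was treated in Section 3.

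*Disjoint unions.* Both $\delta_A$ and $\pi$ are additive. Take $x\in B(\Sigma)$ and $y\in B(\Sigma')$, and let $a$ and $a'$ denote generators belonging to $\Sigma$ and $\Sigma'$, on the appropriate side. In $B(\Sigma\sqcup\Sigma')$, formulas (1) and (2) give
$$
\begin{aligned}
a(x\wedge y)&=ax\wedge y, & a'(x\wedge y)&=(-1)^{|x|}x\wedge a'y,\\
(x\wedge y)a&=(-1)^{|y|}xa\wedge y,\qquad & (x\wedge y)a'&=x\wedge ya'.
\end{aligned}
$$
These are the sign rules for the external tensor product of super bimodules. After shifting, the required isomorphism is $x\otimes y\mapsto(-1)^{\pi(\Sigma')|x|}x\wedge y$.

*Identities and symmetries.* Let $\Sigma=M\times[0,1]$, where $M$ has $n$ components and the two ends may be ordered differently. By (8), $\delta_A(\Sigma)=-n$ for all $A$, and $\pi(\Sigma)\equiv n$.

In the $i$-th component, let $v_i$ be the straight path from the incoming marked point to the outgoing one. The $v_i$ and the circle classes form a basis of $H_1(\Sigma,P)$. In the shifted bimodule, $u=v_1\wedge\dots\wedge v_n$ is even and has degree $0$. It freely generates the left module, because the monomials of $\mathcal A(M_{\rm out})$ carry it, up to sign, bijectively to the monomials in this basis.

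On each component, the incoming contraction is minus the outgoing one. On each annulus, the two circle classes agree. Formula (2), with the sign $(-1)^n$ from the shift, therefore gives
$$uE_i^{\rm in}=E_i^{\rm out}u,\qquad uF_i^{\rm in}=F_i^{\rm out}u .$$
So the bimodule is $\mathcal A(M_{\rm out})$, with right action given by relabelling the generators. Thus identities go to identities and symmetries go to symmetries. ∎

**Remark.** Over $\mathbb Z$, no parity shift that depends only on the pair $(\Sigma,S_+)$ is compatible with all compositions. To see this, note first that (9) is necessary, by comparing the parities of the lowest-degree parts using (4). Now consider the annulus whose whole boundary is $S_-$. It can be obtained in two ways:

- by gluing two identical rectangles along two intervals, with $r=1$;
- by gluing two identical annuli along one circle, with $r=0$.

By (9), the first decomposition forces its parity shift to be odd and the second forces it to be even. So the dependence of $\pi_{\rm in}$ on which boundary is incoming cannot be avoided.

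## References

[F] E. Fink, *Combinatorial sutured TQFT as exterior algebra*, arXiv:1210.0238.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[LR] M. Ludewig and S. Roos, *The chiral anomaly of the free fermion in functorial field theory*, arXiv:1909.04212.

[M1] A. Manion, *On the decategorification of some higher actions in Heegaard Floer homology*, Algebr. Geom. Topol. 24 (2024), 1157–1182.

[M2] A. Manion, *Surface gluing with signs and gradings in decategorified Heegaard Floer theory*, arXiv:2303.02889.

[M3] A. Manion, *Decategorified Heegaard Floer theory and actions of both E and F*, Quantum Topology, doi:10.4171/QT/204; arXiv:2303.06462. Numbering follows the arXiv version.

[MR] A. Manion and E. Rutter, *A symmetric monoidal Frohman–Nicas TQFT for sutured manifolds*, arXiv:2602.13552.

[SZ] V. Shende and P. Zhou, *Topological algebra of symplectic geometry of symmetric powers*, arXiv:2604.01208.
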